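\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathrm E}
\newcommand{\W}{\mathcal W}
\newcommand{\ho}{\mathcal H^1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dho}{\,\mathrm d\mathcal H^1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[On the optimality of Griffith's crack]{On the optimality of Griffith's crack in $SBD$\\ and some applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The isoperimetric problem for cracks in plane isotropic elasticity is solved for a uniform pressure and for all remote tensions close to an equibiaxial one. Among all $SBD$ displacements whose jump set has a given length, Griffith's straight crack releases the most energy, and it is the only one to do so. No regularity or topological assumption is made on the crack. For every other tensile load, no crack exceeds Griffith's value by more than $6\%$. It is also proven that, for every concave cohesive law, the problem with prescribed opening volume and free crack path reduces exactly to a problem on a line. In dimension three the penny-shaped crack is optimal up to an explicit factor, and is not optimal for strongly auxetic materials. As applications, the exact energy barrier for crack nucleation is computed and the incremental problem of plane hydraulic fracture is solved without prescribing the path.
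\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the variational theory of fracture \cite{FM} the crack is the jump set $J_u$ of a displacement $u$ in the space $SBD$ of \cite{ACD}, and its shape is an unknown of the problem. Let
\[
\W(u):=\frac12\int \C e(u):e(u)\dd x\,,\qquad \C A:=2\mu A+\lambda(\tr A)I\,,
\]
be the elastic energy of an isotropic body, with $\mu>0$ and $\lambda+\mu>0$. In the plane, brittle and cohesive cracks are governed respectively by
\begin{gather}
\W(u)+\ho(J_u)\,,\tag{G}\label{G}\\
\mathcal F(u):=\W(u)+\int_{J_u}g\big(|[u]\odot\nu_u|\big)\dho\,,\tag{C}\label{C}
\end{gather}
where $[u]$ is the jump, $\nu_u$ is the normal to $J_u$, and $g$ is concave.

The basic formulas of Fracture Mechanics are older than this theory, and are obtained by \emph{assuming} that the crack is straight. By Griffith's formula \cite{Gri}, a segment of length $L$ orthogonal to a remote tension $\sigma$ releases the energy
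\[
\frac{\pi\sigma^2}{4Y}\,L^2\,,\qquad Y:=\frac{4\mu(\lambda+\mu)}{\lambda+2\mu}\,.
\]
The same assumption underlies Barenblatt's cohesive crack \cite{Bar} and the pressurised cracks used as benchmarks in variational hydraulic fracture \cite{BCY}. Once the path is free, one has to know whether a curved, branched or disconnected crack can do better. This is an isoperimetric problem, and it is the subject of this paper.

Three quantities are involved: $\W(u)$, $\ho(J_u)$, and the matrix
\[
M(u):=\int_{J_u}[u]\odot\nu_u\dho\,.
\]
Its trace $V(u):=\tr M(u)$ is the \emph{opening volume}. If $u$ perturbs a uniform state of stress $S$, the released energy is $S:M(u)-\W(u)$ (see Section~\ref{sec:appl}), and $S=pI$ also describes a crack filled by a fluid at pressure $p$. On bounded Lipschitz domains, the density theorem of Crismale \cite[Theorem~1.1]{Cri} approximates any $SBD^2$ function by piecewise smooth ones with convergence of all three quantities. It was applied there to the cohesive and fluid-driven models of \cite{FI,CVG}, and it singles out $SBD^2$ as the natural class of competitors. On the whole space we use the analogues of the spaces $SBD^2_\infty$ and $SBD^2$ of \cite{Cri}, namely
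\begin{align*}
X_\infty(\R^n)&:=\{u\in SBD_{\rm loc}(\R^n)\colon e(u)\in L^2\,,\ [u]\in L^1(J_u;\mathcal H^{n-1})\}\,,\\
X(\R^n)&:=\{u\in X_\infty(\R^n)\colon \mathcal H^{n-1}(J_u)<\infty\}\,.
\end{align*}

For $f\in L^1(\R)$ set
\[
Q(f):=\frac1{2\pi}\iint\frac{|f(y)-f(z)|^2}{|y-z|^2}\dd y\dd z\,.
\]
If $f\ge0$ and $Q(f)<\infty$, we call \emph{straight opening with profile $f$} a displacement that, in suitable Cartesian coordinates, jumps only on $\{x_2=0\}$, with jump $f(x_1)e_2$, and has the least elastic energy compatible with this jump. This energy is $\frac Y8Q(f)$, and $e_2$ is called the normal of the opening. Griffith's crack is the straight opening with profile $\frac{4\sigma}Y(R^2-y^2)_+^{1/2}$.

The main result is the following.

\begin{theorem}\label{teo:main}
There is a universal constant $\theta\in(0,1)$ with the following property. Let $S$ be a symmetric $2{\times}2$ matrix with eigenvalues $\sigma_1\ge\sigma_2\ge\theta\sigma_1>0$. Then for every $u\in X(\R^2)$
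\begin{equation}\label{eq:main}
S:M(u)-\W(u)\le\frac{\pi\sigma_1^2}{4Y}\,\ho(J_u)^2\,.
\end{equation}
If $\ho(J_u)=2R>0$, equality holds if and only if $u$ is a straight opening with profile $\frac{4\sigma_1}Y(R^2-y^2)_+^{1/2}$ whose normal $e$ satisfies $Se=\sigma_1e$.
\end{theorem}

In particular one has the sharp inequality
\begin{equation}\label{eq:vol}
\Big(\int_{J_u}[u]\cdot\nu_u\dho\Big)^2\le\frac\pi Y\,\ho(J_u)^2\,\W(u)\,.
\end{equation}
The jump set may have infinitely many components and may enclose pieces of material. The jump may have any direction, and $u$ need not be bounded. The optimal displacements satisfy $[u]\cdot\nu_u\ge0$, so the result is unchanged under a non-interpenetration constraint.

We compare Theorem~\ref{teo:main} with earlier work. Buchel and Sethna \cite{BS} take the straight crack as the critical nucleus under isotropic tension, and expand the released energy to second order for slightly curved arcs. Chambolle, Giacomini, and Ponsiglione \cite{CGP} prove that short cracks with a bounded number of components cannot lower \eqref{G} away from strong singularities, with a threshold that is not explicit. Isoperimetric estimates for cracks lying in a given plane are discussed in \cite{GE}, and the evolution of hydraulic cracks on a given plane in \cite{ADT}. The recent classification by Labourie, Lemenant, and Nahon \cite{LLN} concerns blow-up limits of minimisers with connected crack. We know of no earlier determination of the optimal finite crack when the path is free.

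The constant $\theta$ comes from a stability estimate and is not computed. We do not know whether \eqref{eq:main} holds down to uniaxial tension, that is for $\sigma_2=0$. The next result shows that it can fail there only by a small amount.

\begin{theorem}\label{teo:all}
Let $S$ be any symmetric $2{\times}2$ matrix, with eigenvalues $\sigma_1$, $\sigma_2$. Let $q:=(\sigma_1-\sigma_2)/2$, and let $\Lambda$ be the largest eigenvalue of $\big(\begin{smallmatrix}\sigma_1^2&q^2\\ q^2&\sigma_2^2\end{smallmatrix}\big)$. Then \eqref{eq:main} holds on $X(\R^2)$ with $\Lambda$ in place of $\sigma_1^2$. If $0\le\sigma_2\le\sigma_1$, it holds with $\frac{2+\sqrt5}4\sigma_1^2\le1.06\,\sigma_1^2$ in place of $\sigma_1^2$.
\end{theorem}

For cohesive energies there is in general no explicit solution, but the crack is still straight. Let $g\colon[0,\infty)\to[0,\infty)$ be concave, with $g(0)=0$ and $g>0$ elsewhere, and let $\sigma_c:=\sup_{t>0}g(t)/t\in(0,\infty]$. We allow $g$ to jump at $0$. This covers \eqref{G}, the energy of \cite{FI,Cri}, and the laws of Barenblatt and Dugdale. For $V>0$ set
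\begin{equation}\label{eq:1d}
F(f):=\frac Y8Q(f)+\int_\R g(f)\dd y\,,\qquad \gamma(V):=\inf\Big\{F(f)\colon f\ge0\,,\ \int_\R f\dd y=V\Big\}\,.
\end{equation}

\begin{theorem}\label{teo:coh}
For every $V>0$
\[
\inf\{\mathcal F(u)\colon u\in X_\infty(\R^2)\,,\ V(u)=V\}=\gamma(V)\,.
\]
If $\gamma(V)<\sigma_cV$, the infimum is attained, and the minimisers are exactly the straight openings whose profile solves \eqref{eq:1d}. This condition holds for all $V$ if $\sigma_c=\infty$, and for all large $V$ if $g$ is not linear.
\end{theorem}

The same statement follows for the density $g(|[u]|)$, since $|[u]\odot\nu_u|\le|[u]|$ with equality for straight openings.

In dimension three we obtain only a partial answer. Let $3\lambda+2\mu>0$, and let $\nu_P:=\frac{\lambda}{2(\lambda+\mu)}\in(-1,\frac12)$ be Poisson's ratio. The pressurised penny-shaped crack \cite{Sne} with area $A$ and volume $V$ has elastic energy $\W_0(A,V):=\frac{3Y}{32}(\pi/A)^{3/2}V^2$.

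\begin{theorem}\label{teo:3d}
For every $u\in X(\R^3)$ with $A:=\mathcal H^2(J_u)>0$ and $V:=\int_{J_u}[u]\cdot\nu_u\dd\mathcal H^2$,
\[
\W(u)\ge\frac{20}{9\pi}\min\{1+\nu_P,\,2-2\nu_P\}\,\W_0(A,V)\,.
\]
On the other hand, there is $u$ with $V>0$, jumping on a sphere, such that $\W(u)=\frac{64}{9\pi}(1+\nu_P)\,\W_0(A,V)$.
\end{theorem}

The first factor exceeds $0.94$ for $\nu_P=1/3$. The second is smaller than $1$ for $\nu_P<\frac{9\pi}{64}-1$, so the three-dimensional analogue of Theorem~\ref{teo:main} cannot hold for all materials.

We now describe the strategy. For each direction $\xi$ we add up the jumps of $u\cdot\xi$ along the lines parallel to $\xi$. This gives a function $f_\xi$ of one variable, which vanishes outside the shadow of $J_u$. The elastic energy dominates the average of $Q(f_\xi)$, with equality for straight openings. The ingredients of this step are classical: the slicing of $BD$ functions \cite{ACD}, the Fourier expression of the energy of an eigenstrain \cite{Mur}, and the Plancherel formula for the ray transform of tensor fields \cite{Sha}. Lines that miss $J_u$ are also the basis of the Korn--Poincar\'e inequality of \cite{CCF}. Rearranging each $f_\xi$ gives \eqref{eq:vol}. A rescaling of $f_\xi$ adapted to $u$ gives Theorem~\ref{teo:coh}.

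Projections treated one at a time do not give \eqref{eq:main} when $\sigma_2<\sigma_1$. They see only shadows, so they do not distinguish a slightly curved crack from a thin cavity, and thickening a crack into a cavity releases energy at first order. We therefore couple three directions. If $u$ is almost optimal in \eqref{eq:vol}, most lines meeting $J_u$ do so only once, and on this part of $J_u$ the graphs of the three projections are linearly related. Each graph is close to a semicircle. The convexity of the disc then shows that the negative part of $M(u)$ is bounded \emph{linearly} by the deficit (Proposition~\ref{prop:key}). For this we need a linear stability estimate in one dimension, Lemma~\ref{le:stab}; estimates with other exponents are known in every dimension \cite{BCV}.

Section~\ref{sec:prel} contains the notation and the one-dimensional lemma, and Section~\ref{sec:aux} the projection inequality. Theorem~\ref{teo:main} is proven in Section~\ref{sec:main}, and the other three theorems in Section~\ref{sec:other}. Section~\ref{sec:appl} deals with crack nucleation and hydraulic fracture.

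\section{Notation and preliminaries}\label{sec:prel}

The letter $C$ denotes positive universal constants. We write $|A|$ for the Lebesgue measure of $A\subset\R$, $\chi_A$ for its indicator function, and $\hat f(k)=\int f(x)e^{-ik\cdot x}\dd x$. For $\xi\in\R^2$ we set $\xi^\perp:=(\xi_2,-\xi_1)$. On $\Sph^1$ we use the measure $m:=\ho/\pi$, so that
\[
\int\xi\otimes\xi\dd m=I\,.
\]
If $b,\nu\in\Sph^1$ and $s:=|b\cdot\nu|$, then
\begin{equation}\label{eq:cos}
\int|b\cdot\xi|\,|\nu\cdot\xi|\dd m\le1-\Big(1-\frac2\pi\Big)(1-s^2)\le\sqrt{\frac{1+s^2}2}=|b\odot\nu|\,.
\end{equation}
Indeed, the integral equals $\fint_0^{2\pi}|s+\cos\omega|\dd\omega=\frac2\pi\big(1+\int_0^s\arcsin t\dd t\big)$. This is a power series in $s^2$ with nonnegative coefficients, hence a convex function of $s^2$, with values $2/\pi$ and $1$ at the endpoints. The square root is concave in $s^2$, with values $1/\sqrt2>2/\pi$ and $1$.

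\medskip
\paragraph{\bf $BD$ functions.}
We refer to \cite{ACD,Tem}. For $u\in X_\infty(\R^n)$ the set $J_u$ is Borel and countably rectifiable, and
\[
\E u=e(u)\,\mathcal L^n+\E^ju\,,\qquad \E^ju=[u]\odot\nu_u\,\mathcal H^{n-1}|_{J_u}\,.
\]
We often write $\nu$ for $\nu_u$. The measure $\E^ju$ is finite, so $\E u$ is a tempered distribution. The Fourier transform of the Saint-Venant compatibility conditions gives
\begin{equation}\label{eq:SV}
\widehat{e(u)}(k)\,\xi\cdot\xi=-\widehat{\E^ju}(k)\,\xi\cdot\xi\qquad\text{for a.e.\ $k$ and all }\xi\perp k\,.
\end{equation}
Conversely, a symmetric matrix-valued Radon measure on $\R^2$ that satisfies the compatibility condition is the symmetric gradient of a distribution, and this distribution is a locally integrable function \cite[Chapter~II]{Tem}.

\medskip
\paragraph{\bf The form $Q$.}
One has $Q(f)=\frac1{2\pi}\int|r||\hat f(r)|^2\dd r$, and $Q$ is invariant under dilations of the variable. If $f\in L^1(\R)$, then $\|f\|_2^2\le C(\|f\|_1^2+Q(f))$. Let $f^*$ be the symmetric decreasing rearrangement of $|f|$. Then
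\begin{equation}\label{eq:rearr}
Q(f^*)\le Q(|f|)\le Q(f)\,.
\end{equation}
If $f\ge0$ and $Q(f^*)=Q(f)<\infty$, then $f$ is a translate of $f^*$. These facts hold for the $\dot H^{1/2}$ seminorm in any dimension, see \cite{AL} and \cite[Theorem~A.1]{FS}.

If $H$ is $\R$ or a half-line and $|H\cap\{f\ne0\}|\le\eta$, then
\begin{equation}\label{eq:sob}
\|f\|_{L^2(H)}^2\le C\eta\,Q(f)\,,\qquad\|f\|_{L^4(H)}^4\le C\eta\,Q(f)^2\,.
\end{equation}
An even reflection reduces this to $H=\R$. In that case the first bound follows from $\int_{\{f=0\}}|y-z|^{-2}\dd z\ge4/\eta$, and the second from the Gagliardo--Nirenberg inequality $\|f\|_4^4\le C\|f\|_2^2\,Q(f)$.

For $I=(c-R,c+R)$ let $\phi_I(y):=(R^2-(y-c)^2)_+^{1/2}$, and let $\phi:=\phi_{(-1,1)}$. The harmonic extension of $\phi$ to the upper half-plane is $\mathrm{Im}(\sqrt{z^2-1}-z)$. Hence $(-\Delta)^{1/2}\phi$ equals $1$ in $(-1,1)$ and $1-|y|/\sqrt{y^2-1}$ outside. It follows that $Q(\phi)=\int\phi=\pi/2$ and that, for $f\in L^1(\R)$ with $Q(f)<\infty$,
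\begin{equation}\label{eq:id}
Q(f-\phi)=Q(f)-2\int f\dd y+\frac\pi2+2\int_{\{|y|>1\}}\frac{|y|\,f(y)}{\sqrt{y^2-1}}\dd y\,.
\end{equation}

\begin{lemma}\label{le:stab}
Let $A\subset\R$ be measurable with $|A|=2R\in(0,\infty)$, and let $f\in L^1(\R)$ vanish outside $A$, with $Q(f)<\infty$. Then
\[
d:=Q(f)-2\int f\dd y+\frac\pi8|A|^2\ge0\,,
\]
and there is an interval $I$ of length $2R$ such that
\begin{equation}\label{eq:stab}
R\,|A\setminus I|+R^{-1}\|f-\phi_I\|_2^2\le Cd\,.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $f$ by $f(R\,\cdot)/R$, we assume $R=1$. By \eqref{eq:rearr}, and by \eqref{eq:id} applied to $f^*$,
\begin{equation}\label{eq:split}
d\ge\big(Q(|f|)-Q(f^*)\big)+Q(f^*-\phi)\ge0\,.
\end{equation}
Let $I$ maximise $|A\cap I|$ among the intervals of length $2$, and let $A_t:=\{|f|>t\}$.

\smallskip
\noindent{\bf Low level sets fill $A$.} We claim that
\begin{equation}\label{eq:fill}
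|A\setminus A_t|\le C_1(t^2+d)\qquad\text{for all }t>0\,,
\end{equation}
with $C_1$ universal. Let $|A\setminus A_t|=2\varrho>0$. On $(1-\varrho,1-\varrho/2)$ we have $f^*\le t$ and $\phi\ge\sqrt{\varrho/2}$. Since $f^*-\phi=0$ on $(1,\infty)$,
\[
d\ge Q(f^*-\phi)\ge\frac1\pi\int_{-\infty}^1\frac{(f^*-\phi)^2}{1-y}\dd y\ge\frac{\log2}\pi\big(\sqrt{\varrho/2}-t\big)_+^2\,,
\]
and \eqref{eq:fill} follows.

\smallskip
\noindent{\bf One of them is almost an interval.} Let $N_h(B,B')$ be the area of $\{(y,z)\in B\times B'\colon|y-z|<h\}$. For $0<s<t$, the Riesz rearrangement inequality \cite[Chapter~3]{LL} gives
\[
\Delta(s,t,h):=N_h(A_t,\R\setminus A_s)-N_h(A_t^*,\R\setminus A_s^*)\ge0\,.
\]
Writing $|y-z|^{-2}=2\int_{|y-z|}^\infty h^{-3}\dd h$, the layer cake formula and \eqref{eq:split} yield
\[
\frac4\pi\int_0^\infty\iint_{\{0<s<t\}}\frac{\Delta(s,t,h)}{h^2}\dd s\dd t\,\frac{\mathrm dh}h=Q(|f|)-Q(f^*)\le d\,.
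\]
Fix $\delta>d$, and set $\tau:=4\sqrt\delta$ and $h_0:=8C_1(4\tau^2+\delta)$. There is a point $(s,t,h)$ in $(0,\tau)\times(\tau,2\tau)\times(h_0,3h_0)$ with $\Delta(s,t,h)\le h^2/16$. For this point $|A\setminus A_t|\le h/8$, by \eqref{eq:fill}. Moreover $N_h(A_t^*,\R\setminus A_s^*)\le h^2$, because $A_t^*$ is an interval contained in $A_s^*$. With $\chi:=\chi_{A_t}$ we obtain
\[
\int_0^h\|\chi(\cdot+z)-\chi\|_1\dd z=N_h(A_t,\R\setminus A_t)\le N_h(A_t,\R\setminus A_s)+2h|A\setminus A_t|\le\frac{21}{16}h^2\,.
\]
Let $\psi$ be the convolution of $\chi$ with $h^{-2}(h-|\cdot|)_+$. This function is $C^1$, vanishes at infinity, and has derivative $h^{-2}\int_0^h(\chi(\cdot+z)-\chi(\cdot-z))\dd z$. Therefore
\[
\|\psi'\|_1\le\frac{21}8<3\,,\qquad\|\psi-\chi\|_1\le3h\,.
\]
By the coarea formula some value $l\in(\frac18,\frac78)$ is taken by $\psi$ at most three times. Then $\{\psi>l\}$ is, up to one point, a possibly empty interval $I'$, and $|A_t\triangle I'|\le24h$. So $|A\triangle I'|\le C\delta$. Adjusting the length of $I'$ to $2$, we find $|A\setminus I|\le C\delta$. As $\delta\downarrow d$, this gives $\eta:=|A\setminus I|\le Cd$.

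\smallskip
\noindent{\bf The profile.} Translate so that $I=(-1,1)$, and let $r:=f-\phi$. Outside $I$ we have $r=f$. The weight $|y|/\sqrt{y^2-1}$ is at most $1+(|y|-1)^{-1/2}$, and $\eta\le2$, so its norm in $L^{4/3}(A\setminus I)$ is at most $C\eta^{1/4}$. By \eqref{eq:id}, and by \eqref{eq:sob} on the two half-lines of $\R\setminus I$,
\[
Q(r)\le d+C\eta^{1/4}\|r\|_{L^4(\R\setminus I)}\le d+C\eta^{1/2}Q(r)^{1/2}\,.
\]
Hence $Q(r)\le Cd$. Since $|\{r\ne0\}|\le4$, \eqref{eq:sob} gives $\|r\|_2^2\le Cd$.
\end{proof}

Applying the inequality $d\ge0$ to all multiples of $f$, we get
\begin{equation}\label{eq:torsion}
\Big(\int f\dd y\Big)^2\le\frac\pi8\,|\{f\ne0\}|^2\,Q(f)\,.
\end{equation}

\section{An auxiliary projection inequality}\label{sec:aux}

Let $u\in X_\infty(\R^2)$. For $\xi\in\R^2\setminus\{0\}$, not necessarily of unit length, let $p_\xi(x):=x\cdot\xi^\perp$. The area formula on rectifiable sets \cite[Theorem~2.91]{AFP} reads
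\begin{equation}\label{eq:area}
\int_{J_u}\psi\,|\nu\cdot\xi|\dho=\int_\R\ \sum_{x\in J_u\cap p_\xi^{-1}(y)}\psi(x)\dd y\,,
\end{equation}
for $\psi$ nonnegative or integrable. We define
\begin{equation}\label{eq:f}
f_\xi(y):=\sum_{x\in J_u\cap p_\xi^{-1}(y)}\big([u](x)\cdot\xi\big)\sgn\big(\nu(x)\cdot\xi\big)\,.
\end{equation}
By \eqref{eq:area} the series converges absolutely for a.e.\ $y$, and $f_\xi\in L^1(\R)$ is the density of the image under $p_\xi$ of the measure $\E^ju\,\xi\cdot\xi$. In particular $f_\xi(y)$ has a jointly measurable version, and
\begin{equation}\label{eq:fprop}
\hat f_\xi(r)=\widehat{\E^ju}(r\xi^\perp)\,\xi\cdot\xi\,,\qquad\int f_\xi\dd y=M(u)\,\xi\cdot\xi\,,\qquad f_{t\xi}(y)=t\,f_\xi(y/t)\quad(t>0)\,.
\end{equation}

\begin{proposition}\label{prop:proj}
For every $u\in X_\infty(\R^2)$
\begin{equation}\label{eq:proj}
\W(u)\ge\frac Y8\int Q(f_\xi)\dd m(\xi)\,.
\end{equation}
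Moreover, let $f\in L^1(\R)$ with $Q(f)<\infty$. Among the $u\in X_\infty(\R^2)$ with $\E^ju=f(x_1)\,e_2\otimes e_2\,\ho|_{\{x_2=0\}}$ there is one, unique up to infinitesimal rigid motions, for which \eqref{eq:proj} is an equality. Its energy is $\frac Y8Q(f)$.
\end{proposition}

\begin{proof}
For $|\xi|=1$ we have $\C^{-1}(\xi\otimes\xi):\xi\otimes\xi=1/Y$. By the Cauchy--Schwarz inequality, every complex symmetric matrix $A$ satisfies $\C A:\bar A\ge Y|A\xi\cdot\xi|^2$, with equality if and only if $A=Y(A\xi\cdot\xi)\,\C^{-1}(\xi\otimes\xi)$. We apply this to $\widehat{e(u)}(k)$ with $\xi\perp k$. Plancherel's theorem in the coordinates $k=r\xi^\perp$, together with \eqref{eq:SV} and \eqref{eq:fprop}, gives
\[
\W(u)\ge\frac Y{16\pi^2}\int_{\Sph^1}\int_\R|r|\,|\hat f_\xi(r)|^2\dd r\dho(\xi)=\frac Y8\int Q(f_\xi)\dd m\,.
\]
Equality holds if and only if, for a.e.\ $k$ and $\xi=k^\perp/|k|$,
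\begin{equation}\label{eq:eq}
\widehat{e(u)}(k)=-Y\big(\widehat{\E^ju}(k)\,\xi\cdot\xi\big)\,\C^{-1}(\xi\otimes\xi)\,.
\end{equation}
This proves uniqueness.

For the measure in the statement, the projections satisfy $Q(f_\xi)=\xi_2^2\,Q(f)$, and the integral of this quantity is $Q(f)$. So the right-hand side of \eqref{eq:eq} is the Fourier transform of a real field $e\in L^2$, with energy $\frac Y8Q(f)$. The sum of $e$ and of the given measure satisfies the compatibility condition, hence it equals $\E u$ for some $u\in BD_{\rm loc}(\R^2)$. Its singular part is concentrated on a line, so there is no Cantor part and $u\in X_\infty(\R^2)$.
\end{proof}

The next lemma identifies the cases of equality in Theorems~\ref{teo:main} and \ref{teo:coh}.

\begin{lemma}\label{le:line}
Let $u\in X_\infty(\R^2)$ give equality in \eqref{eq:proj}, and let $\E^ju=e_2\otimes e_2\,\beta$ for a positive measure $\beta\ne0$. Assume that, for a sequence $a_k\to\infty$, suitable translates of $f_{(a_k,1)}$ converge in $L^1(\R)$ to a function $f$. Then $u$ is a straight opening with profile $f$ and normal $e_2$.
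\end{lemma}

\begin{proof}
The image of $\beta\otimes\beta$ under the map $(x,x')\mapsto x_1-x_1'-a_k(x_2-x_2')$ has density $f_{(a_k,1)}*f_{(a_k,1)}(-\,\cdot)$. These densities are not affected by translations of $f_{(a_k,1)}$, so they converge in $L^1$ and are tight. The maps diverge at every pair with $x_2\ne x_2'$. Hence such pairs are negligible, and $\beta$ is concentrated on one horizontal line. All the $f_{(a,1)}$ are then translates of the density of $\beta$ on this line, and so is $f$. We conclude by Proposition~\ref{prop:proj}.
\end{proof}

For $u\in X(\R^2)$ we write $L:=\ho(J_u)$ and introduce the \emph{deficit}
\[
D(u):=\frac8Y\,\W(u)-2V(u)+\frac\pi8L^2\,.
\]
We also set
\[
A_\xi:=p_\xi(J_u)\,,\qquad w(\xi):=\int_{J_u}|\nu\cdot\xi|\dho\,,\qquad d(\xi):=Q(f_\xi)-2\int f_\xi\dd y+\frac\pi8w(\xi)^2\,.
\]
By \eqref{eq:area}, $|A_\xi|\le w(\xi)$. So $d(\xi)$ is the sum of two nonnegative terms: the deficit of Lemma~\ref{le:stab} for $(f_\xi,A_\xi)$, and $\frac\pi8(w(\xi)^2-|A_\xi|^2)$. By \eqref{eq:fprop}, $d(t\xi)=t^2d(\xi)$ for $t>0$.

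\begin{proposition}\label{prop:def}
For every $u\in X(\R^2)$
\begin{equation}\label{eq:def}
D(u)\ge\Big(\frac8Y\W(u)-\int Q(f_\xi)\dd m\Big)+\int d(\xi)\dd m+\frac{\pi-2}8\,L\min_{e\in\Sph^1}\int_{J_u}\big(1-(\nu\cdot e)^2\big)\dho\,,
\end{equation}
and the three terms on the right are nonnegative.
\end{proposition}

\begin{proof}
By \eqref{eq:fprop}, $V(u)=\iint f_\xi\dd y\dd m$. Hence $D(u)$ is the sum of the first two terms and of $\frac\pi8(L^2-\int w^2\dd m)$. By \eqref{eq:cos},
\[
L^2-\int w^2\dd m\ge\Big(1-\frac2\pi\Big)\int_{J_u}\int_{J_u}\big(1-(\nu(x)\cdot\nu(x'))^2\big)\dho(x)\dho(x')\,,
\]
and the inner integral is at least the minimum in \eqref{eq:def}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The inequality $D\ge0$ is, up to a normalisation, \eqref{eq:main} for $S=\sigma_1I$. The passage to other loads rests on the following estimate.

\begin{proposition}\label{prop:key}
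There is a universal $C_0\ge1$ such that
\[
M(u)\,\xi\cdot\xi\ge-C_0\,D(u)\qquad\text{for every }u\in X(\R^2)\text{ and }\xi\in\Sph^1\,.
\]
\end{proposition}

\begin{proof}
We write $M$ and $D$ for $M(u)$ and $D(u)$. If $L=0$, then $M=0$. Otherwise, passing to $u(L\,\cdot)/L$ divides both $M$ and $D$ by $L^2$. We may thus assume $L=1$.

\smallskip
\noindent{\bf Reduction to small deficit.} By \eqref{eq:def} we can choose the coordinates so that
\begin{equation}\label{eq:tilt}
\int_{J_u}\nu_1^2\dho\le CD\,.
\end{equation}
Since $\big||\nu\cdot\xi|-|\xi_2|\big|\le2|\nu_1||\xi|$, this implies
\begin{equation}\label{eq:w}
\big|w(\xi)-|\xi_2|\big|\le C|\xi|\sqrt D\,.
\end{equation}
For $|\xi|=1$, \eqref{eq:stab} and H\"older's inequality give $\big|\int f_\xi-\frac\pi8|A_\xi|^2\big|\le C\sqrt{d(\xi)}$. Hence
\[
\Big|M\xi\cdot\xi-\frac\pi8\xi_2^2\Big|\le C\big(d(\xi)+\sqrt{d(\xi)}+\sqrt D\big)\,.
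\]
We integrate in $\xi$. As $N\mapsto\int|N\xi\cdot\xi|\dd m$ is a norm on symmetric matrices, \eqref{eq:def} yields
\[
\Big|M-\frac\pi8\,e_2\otimes e_2\Big|\le C(D+\sqrt D)\,.
\]
This proves the statement when $D\ge\varepsilon_0$, where $\varepsilon_0$ is a small universal constant.

Let $D<\varepsilon_0$. The smallest eigenvalue of $M$ then has a unit eigenvector at distance at most $C\sqrt D$ from $e_1$. We rotate the coordinates so that this eigenvector becomes $e_1$. The bounds \eqref{eq:tilt} and \eqref{eq:w} still hold, and it remains to prove
\begin{equation}\label{eq:goal}
M_{11}=\int_{J_u}[u]_1\nu_1\dho\ge-CD\,.
\end{equation}
We orient $J_u$ so that $\nu_2\ge0$.

\smallskip
\noindent{\bf Three directions.} By \eqref{eq:def} and the homogeneity of $d$, there is $a\in(0,1)$ such that the vectors
\[
\xi^j:=(a+j,1)\,,\qquad j\in\{-1,0,1\}\,,
\]
satisfy $d(\xi^j)\le CD$. We write $p_j$, $f_j$, $A_j$, $w_j$ for the corresponding objects, and $|A_j|=2R_j$. For $\varepsilon_0$ small, $w_j$ is close to $1$ by \eqref{eq:w}. Since $w_j^2-|A_j|^2\le CD$, we get
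\begin{equation}\label{eq:mult}
w_j-|A_j|\le CD\,,\qquad\tfrac14\le R_j\le1\,.
\end{equation}
Lemma~\ref{le:stab} provides intervals $I_j=(c_j-R_j,c_j+R_j)$ such that, with $\phi_j:=\phi_{I_j}$ and $r_j:=f_j-\phi_j$,
\begin{equation}\label{eq:close}
|A_j\triangle I_j|+\|r_j\|_2^2\le CD\,.
\end{equation}

\smallskip
\noindent{\bf Good and bad points.} Let $n_j(y)$ be the cardinality of $J_u\cap p_j^{-1}(y)$. We define
\[
G:=\big\{x\in J_u\colon|\nu_1(x)|\le\tfrac15\,,\ \ n_j(p_j(x))=1\text{ and }p_j(x)\in I_j\text{ for }j=-1,0,1\big\}\,,
\]
and $B:=J_u\setminus G$. These sets are $\ho$-measurable, since $\{n_j\ge2\}$ is analytic. Where $|\nu_1|\le\frac15$ we have $\nu\cdot\xi^j\ge\frac12$. Moreover
\[
\int_{\{n_j\ge2\}}n_j\dd y\le2\int_{A_j}(n_j-1)\dd y=2(w_j-|A_j|)\,.
\]
By \eqref{eq:area}, \eqref{eq:tilt}, \eqref{eq:mult}, and \eqref{eq:close},
\begin{equation}\label{eq:bad}
\ho(B)\le25\int_{J_u}\nu_1^2\dho+2\sum_j\Big(\int_{\{n_j\ge2\}}n_j\dd y+|A_j\setminus I_j|\Big)\le CD\,.
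\end{equation}
In particular $|p_j(B)|\le CD$.

\smallskip
\noindent{\bf The contribution of the bad points.} We have no bound on $[u]$ in $B$, and we use cancellations instead. Let $M_B:=\int_B[u]\odot\nu\dho$. By the definition of $G$, a line parallel to $\xi^j$ that meets $B$ does not meet $G$. So \eqref{eq:area} gives $M_B\,\xi^j\cdot\xi^j=\int_{p_j(B)}f_j\dd y$. As $0\le\phi_j\le1$,
\[
|M_B\,\xi^j\cdot\xi^j|\le|p_j(B)|+|p_j(B)|^{1/2}\|r_j\|_2\le CD\,.
\]
The second difference in $j$ of $M_B\,\xi^j\cdot\xi^j$ equals $2(M_B)_{11}$. Therefore
\begin{equation}\label{eq:MB}
\Big|\int_B[u]_1\nu_1\dho\Big|\le CD\,.
\end{equation}

\smallskip
\noindent{\bf The contribution of the good points.} For $x\in G$ the sum \eqref{eq:f} at $y=p_j(x)$ has one term, so $f_j(p_j(x))=[u](x)\cdot\xi^j$. Hence
\[
2[u]_1=f_1\circ p_1-f_{-1}\circ p_{-1}\qquad\text{on }G\,.
\]
Each $p_j$ is injective on $G$, with Jacobian $\nu\cdot\xi^j\ge\frac12$. By \eqref{eq:tilt} and \eqref{eq:close},
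\[
\int_G|r_j\circ p_j|\,|\nu_1|\dho\le\sqrt2\,\|r_j\|_2\,\|\nu_1\|_{L^2(J_u)}\le CD\,.
\]
We can thus replace $f_{\pm1}$ by $\phi_{\pm1}$. Using $\pm\nu_1=\nu\cdot\xi^{\pm1}-\nu\cdot\xi^0$, we obtain
\begin{equation}\label{eq:MG}
2\int_G[u]_1\nu_1\dho\ge\sum_{j=\pm1}\int_G(\phi_j\circ p_j)\,\nu\cdot\xi^j\dho-\int_G\big(\phi_1\circ p_1+\phi_{-1}\circ p_{-1}\big)\,\nu\cdot\xi^0\dho-CD\,.
\end{equation}
Since $|I_j\setminus p_j(G)|\le|I_j\setminus A_j|+|p_j(B)|\le CD$, the terms of the sum satisfy
\[
\int_G(\phi_j\circ p_j)\,\nu\cdot\xi^j\dho=\int_{p_j(G)}\phi_j\dd y\ge\frac\pi2R_j^2-CD\,.
\]
To estimate the last integral in \eqref{eq:MG}, let $\bar R:=(R_1+R_{-1})/2$, $\bar c:=(c_1+c_{-1})/2$, and $\bar I:=(\bar c-\bar R,\bar c+\bar R)$. For $x\in G$ and $j=\pm1$ the point $\big(p_j(x)-c_j,\phi_j(p_j(x))\big)$ has norm $R_j$. The midpoint of these two points has norm at most $\bar R$. Its first coordinate is $p_0(x)-\bar c$, because $p_1+p_{-1}=2p_0$. It follows that
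\[
\phi_1\circ p_1+\phi_{-1}\circ p_{-1}\le2\,\phi_{\bar I}\circ p_0\qquad\text{on }G\,.
\]
As $p_0$ is injective on $G$, the last integral in \eqref{eq:MG} is at most $2\int\phi_{\bar I}=\pi\bar R^2$. Hence
\[
2\int_G[u]_1\nu_1\dho\ge\frac\pi2\big(R_1^2+R_{-1}^2-2\bar R^2\big)-CD\ge-CD\,.
\]
Together with \eqref{eq:MB}, this gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Let $\theta:=1-\frac1{4C_0}$. We write $S=\sigma_1(I-t\,\zeta\otimes\zeta)$, with $\zeta\in\Sph^1$ and $0\le t\le\frac1{4C_0}$, and we set $v:=\frac Y{4\sigma_1}u$. By Propositions~\ref{prop:key} and \ref{prop:def},
\begin{equation}\label{eq:final}
\frac{\pi\sigma_1^2}{4Y}L^2-S:M(u)+\W(u)=\frac{2\sigma_1^2}Y\big(D(v)+2t\,M(v)\,\zeta\cdot\zeta\big)\ge\frac{\sigma_1^2}Y\,D(v)\ge0\,.
\end{equation}
This is \eqref{eq:main}. Equality holds if and only if $D(v)=0$ and $t\,M(v)\,\zeta\cdot\zeta=0$. Both conditions are satisfied by the openings in the statement.

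Conversely, let $D(v)=0$ and $L=2R>0$. By \eqref{eq:def}, $v$ gives equality in \eqref{eq:proj}, and in suitable coordinates $\nu=e_2$ a.e.\ on $J_v$. Moreover $d(\xi)=0$ for $\xi=(a,1)$ and a.e.\ $a\in\R$. For such $\xi$ we have $|A_\xi|=w(\xi)=2R$, so almost every line parallel to $\xi$ meets $J_v$ at most once. By \eqref{eq:stab}, $f_\xi$ is a translate of $\phi_{(-R,R)}$. Hence
\[
a[v]_1+[v]_2=f_\xi\circ p_\xi\ge0\qquad\ho\text{-a.e.\ on }J_v\,.
\]
Letting $a\to\pm\infty$ along sequences, we find $[v]_1=0$ and $[v]_2\ge0$. By Lemma~\ref{le:line}, $v$ is a straight opening with profile $\phi_{(-R,R)}$ and normal $e_2$. Finally, $t\,M(v)\,\zeta\cdot\zeta=0$ means $t\,\zeta\cdot e_2=0$, that is $Se_2=\sigma_1e_2$.
\end{proof}

\begin{remark}\label{rem:hom}
Applying \eqref{eq:main} to all multiples of $u$ gives the equivalent form
\begin{equation}\label{eq:hom}
\big(S:M(u)\big)^2\le\frac{\pi\sigma_1^2}Y\,\ho(J_u)^2\,\W(u)\,,
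\end{equation}
which contains \eqref{eq:vol}. The proof also gives stability. By \eqref{eq:final} and \eqref{eq:def}, the gap in \eqref{eq:main} is at least $\frac{(\pi-2)\sigma_1^2}{8Y}\,\ho(J_u)\min_e\int_{J_u}(1-(\nu\cdot e)^2)\dho$.
\end{remark}

\section{Proof of the other theorems}\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{teo:all}]
Let $S=\mathrm{diag}(\sigma_1,\sigma_2)$, $p:=(\sigma_1+\sigma_2)/2$, and $\xi=(\cos\omega,\sin\omega)$. The matrix that defines $\Lambda$ has an eigenvector $(1,\beta)$ for $\Lambda$, with $\beta>0$. Let $\varrho\in(-1,1)$ be such that $\beta=\frac{1-\varrho}{1+\varrho}$, and set
\[
s(\xi):=p+2q\sum_{k\ge1}(-\varrho)^{k-1}\cos2k\omega\,.
\]
Then $\int s\,\xi\otimes\xi\dd m=S$. By Parseval's identity,
\[
\fint s^2\dd\omega=p^2+\frac{2q^2}{1-\varrho^2}\,,\qquad\fint s^2\cos2\omega\dd\omega=2pq-\frac{2q^2\varrho}{1-\varrho^2}\,.
\]
Therefore $\int s^2\,\xi\otimes\xi\dd m=\mathrm{diag}(\sigma_1^2+q^2\beta,\ \sigma_2^2+q^2/\beta)=\Lambda I$. Since $w(\xi)^2\le L\int_{J_u}(\nu\cdot\xi)^2\dho$, we get $\int s^2w^2\dd m\le\Lambda L^2$. By \eqref{eq:torsion} and \eqref{eq:proj},
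\[
|S:M(u)|=\Big|\int s\int f_\xi\dd y\dd m\Big|\le\sqrt{\frac\pi8}\int|s|\,w\,Q(f_\xi)^{1/2}\dd m\le\Big(\frac{\pi\Lambda}Y\,L^2\,\W(u)\Big)^{1/2}\,.
\]
Young's inequality gives the first assertion. For $\sigma_2=0$ one has $\Lambda=\frac{2+\sqrt5}4\sigma_1^2$, and for $\sigma_2=\sigma_1$ one has $\Lambda=\sigma_1^2$. The second assertion follows because the left-hand side of \eqref{eq:main} is affine in $\sigma_2$.
\end{proof}

For Theorem~\ref{teo:coh} we use that $g$ is nondecreasing and lower semicontinuous, and that $g(t)/t$ is nonincreasing. In particular $g$ is countably subadditive. By concavity,
\begin{equation}\label{eq:lin}
0<t<T\,,\quad \frac{g(t)}t=\frac{g(T)}T\qquad\Longrightarrow\qquad \sigma_c<\infty\ \text{ and }\ g(s)=\sigma_cs\ \text{ on }[0,T]\,.
\end{equation}

\begin{lemma}\label{le:comp}
Let $\gamma(V)<\sigma_cV$. Then every minimising sequence for \eqref{eq:1d} made of symmetric decreasing functions has a subsequence that converges in $L^1(\R)$ to a minimiser.
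\end{lemma}

\begin{proof}
Such a sequence $(f_k)$ is bounded in $L^2$ and satisfies $f_k(y)\le V/(2|y|)$. By Helly's theorem a subsequence converges a.e., and hence in $L^1_{\rm loc}$, to some $f$ with $V':=\int f\le V$. For $|y|>\varrho$ we have $g(f_k)\ge f_k\,g(t_\varrho)/t_\varrho$, where $t_\varrho:=V/(2\varrho)$. By Fatou's lemma,
\[
\gamma(V)\ge\frac Y8Q(f)+\int_{-\varrho}^\varrho g(f)\dd y+\frac{g(t_\varrho)}{t_\varrho}(V-V')\,.
\]
We let $\varrho\to\infty$. If $V'=V$, then $f$ is a minimiser and $f_k\to f$ in $L^1$.

Suppose $V'<V$. Then $\sigma_c<\infty$, and with $P:=\int(\sigma_cf-g(f))\dd y$ we get
\[
0>\gamma(V)-\sigma_cV\ge\frac Y8Q(f)-P\,.
\]
So $P>0$ and $V'>0$. The competitor $f(V'y/V)$ gives $\gamma(V)-\sigma_cV\le\frac Y8Q(f)-\frac V{V'}P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:coh}]
A straight opening with profile $f$ has volume $\int f$ and energy $F(f)$. So the infimum is at most $\gamma(V)$.

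\smallskip
\noindent{\bf The lower bound.} Let $u\in X_\infty(\R^2)$ with $V(u)=V$ and $\mathcal F(u)<\infty$. We set
\[
Z:=\int\|f_\xi\|_1\dd m\in[V,\infty)\,,\qquad\alpha(\xi):=\big(\|f_\xi\|_1/Z\big)^{1/2}\,,
\]
so that $\int\alpha^2\dd m=1$. From now on the integrals in $\xi$ are taken over $\{\alpha>0\}$. The functions
\[
h_\xi(y):=\frac{|f_\xi(\alpha(\xi)y)|}{\alpha(\xi)}
\]
all have integral $Z$, and $\alpha^2Q(h_\xi)\le Q(f_\xi)$. By subadditivity and \eqref{eq:area},
\begin{equation}\label{eq:sub}
\alpha^2\int g(h_\xi)\dd y=\alpha\int g\Big(\frac{|f_\xi|}\alpha\Big)\dd y\le\int_{J_u}g\Big(\frac{|[u]\cdot\xi|}\alpha\Big)\,\alpha\,|\nu\cdot\xi|\dho\,.
\end{equation}
By the Cauchy--Schwarz inequality, $\kappa(\nu):=\int\alpha\,|\nu\cdot\xi|\dd m\in(0,1]$. Let $\delta:=|[u]\odot\nu|$. At each point of $J_u$, Jensen's inequality and \eqref{eq:cos} give
\begin{equation}\label{eq:jen}
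\int g\Big(\frac{|[u]\cdot\xi|}\alpha\Big)\,\alpha\,|\nu\cdot\xi|\dd m\le\kappa(\nu)\,g\Big(\frac\delta{\kappa(\nu)}\Big)\le g(\delta)\,.
\end{equation}
From \eqref{eq:proj}, \eqref{eq:sub}, and \eqref{eq:jen} we conclude that
\begin{equation}\label{eq:chain}
\mathcal F(u)\ge\int F(h_\xi)\,\alpha^2\dd m\ge\int F\Big(\frac VZ\,h_\xi\Big)\,\alpha^2\dd m\ge\gamma(V)\,.
\end{equation}

\smallskip
\noindent{\bf The minimisers.} Assume $\gamma(V)<\sigma_cV$. By \eqref{eq:rearr} and Lemma~\ref{le:comp}, problem \eqref{eq:1d} has solutions, and the corresponding straight openings are minimisers.

Let $u$ be any minimiser. All the inequalities above are then equalities. The second one in \eqref{eq:chain} forces $Z=V$. So, for a.e.\ $\xi$, we have $f_\xi\ge0$ and $\alpha(\xi)^2=M(u)\xi\cdot\xi/V>0$, and $h_\xi$ solves \eqref{eq:1d}.

If $\kappa(\nu)<1$ a.e.\ on $J_u$, equality in \eqref{eq:jen} and \eqref{eq:lin} would give $g(\delta)=\sigma_c\delta\ge\sigma_c[u]\cdot\nu$ a.e. Then $\mathcal F(u)\ge\sigma_cV$, which is excluded. So $\kappa(e)=1$ for some $e\in\Sph^1$, and we choose coordinates with $e=e_2$. Equality in the Cauchy--Schwarz inequality gives $\alpha(\xi)=|\xi_2|$, that is $M(u)=V\,e_2\otimes e_2$.

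Next we use equality in \eqref{eq:sub}. For a.e.\ $(\xi,y)$, the nonzero terms $t_i$ of the series \eqref{eq:f}, divided by $\alpha$, satisfy
\[
g\Big(\Big|\sum t_i\Big|\Big)=g\Big(\sum|t_i|\Big)=\sum g(|t_i|)\,.
\]
If there are at least two terms, the second equality and \eqref{eq:lin} show that $g$ is linear on $[0,\sum|t_i|]$. The first equality then shows that the terms have the same sign. In all cases they are positive, because $f_\xi\ge0$. By \eqref{eq:area}, $[u]\odot\nu$ is positive semidefinite a.e.\ on $J_u$. Its integral is $V\,e_2\otimes e_2$, so $\E^ju=e_2\otimes e_2\,\beta$ for a positive measure $\beta$.

Finally, for $\xi_2>0$ we have $h_\xi=f_{\xi/\xi_2}$ by \eqref{eq:fprop}. So $f_{(a,1)}$ solves \eqref{eq:1d} for a.e.\ $a$. By the case of equality in \eqref{eq:rearr}, it is a translate of a symmetric decreasing solution. Lemmas~\ref{le:comp} and \ref{le:line} now show that $u$ is a straight opening whose profile solves \eqref{eq:1d}.

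\smallskip
\noindent{\bf The condition on $V$.} It is obvious if $\sigma_c=\infty$. If $\sigma_c<\infty$ and $g$ is not linear, choose $0\le f\in C_c^\infty(\R)$ with $P:=\int(\sigma_cf-g(f))>0$. For $V=t\int f$, the competitor $f(\cdot/t)$ gives $\gamma(V)-\sigma_cV\le\frac Y8Q(f)-tP$, which is negative for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:3d}]
For $\xi\in\Sph^2$ we define $f_\xi$ on the plane $\Pi_\xi$ orthogonal to $\xi$ as in \eqref{eq:f}, with $p_\xi$ the orthogonal projection. It vanishes outside a set of area at most $w(\xi):=\int_{J_u}|\nu\cdot\xi|\dd\mathcal H^2$. Its Fourier transform is the restriction of $\widehat{\E^ju}\,\xi\cdot\xi$ to $\Pi_\xi$.

On a plane let $Q(f):=(2\pi)^{-2}\int|k||\hat f|^2\dd k$. In the unit disc one has $(-\Delta)^{1/2}(1-|y|^2)_+^{1/2}=\pi/2$, see \cite{Get}. With \eqref{eq:rearr} and the Cauchy--Schwarz inequality, this gives the analogue of \eqref{eq:torsion}:
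\begin{equation}\label{eq:tor2}
\Big(\int f_\xi\Big)^2\le\frac43\Big(\frac{w(\xi)}\pi\Big)^{3/2}Q(f_\xi)\,.
\end{equation}

Let $B$ be a complex symmetric $3{\times}3$ matrix, $\varepsilon$ its restriction to the plane orthogonal to $k$, and $\varepsilon^0$ the trace-free part of $\varepsilon$. Let $c:=\min\{1+\nu_P,2-2\nu_P\}$. Minimising over the other entries of $B$, we find
\[
\C B:\bar B\ge Y\Big(\frac{1+\nu_P}2|\tr\varepsilon|^2+(1-\nu_P)|\varepsilon^0|^2\Big)\ge2cY\fint_{\{\xi\in\Sph^2\colon\xi\perp k\}}|B\xi\cdot\xi|^2\,,
\]
since the last average equals $\frac14(|\tr\varepsilon|^2+|\varepsilon^0|^2)$. For nonnegative integrands, $\int_{\R^3}\fint_{\xi\perp k}(\cdot)\dd k=2\fint_{\Sph^2}\int_{\Pi_\xi}|k|\,(\cdot)\dd k$. So Plancherel's theorem and \eqref{eq:SV} yield
\[
\W(u)\ge\frac{cY}\pi\fint_{\Sph^2}Q(f_\xi)\,.
\]
By Jensen's inequality, $\fint w^{3/2}\le\frac25A^{3/2}$. Hence, by \eqref{eq:tor2},
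\[
\frac{V^2}9=\Big(\fint_{\Sph^2}\int f_\xi\Big)^2\le\frac8{15}\Big(\frac A\pi\Big)^{3/2}\fint_{\Sph^2}Q(f_\xi)\,.
\]
The last two estimates give $\W(u)\ge\frac{20c}{9\pi}\W_0(A,V)$.

For the second assertion let $u(x)=-ax$ for $|x|<1$, and $u(x)=bx/|x|^3$ for $|x|>1$. Then $A=4\pi$, $V=4\pi(a+b)$, and $\W(u)=2\pi(3\lambda+2\mu)a^2+8\pi\mu b^2$. The minimum of $\W(u)$ for given $V$ is $\frac{Y(1+\nu_P)}{12\pi}V^2$, while $\W_0(4\pi,V)=\frac{3Y}{256}V^2$.
\end{proof}

\section{Some applications}\label{sec:appl}

We first consider the nucleation of a crack in a uniformly stressed body. Let $S=\C A$ be as in Theorem~\ref{teo:main}, let $\Omega\subset\R^2$ be open and bounded, and let $u\in X(\R^2)$ vanish outside $\Omega$. Since $\E u(\R^2)=0$, we have $\int e(u)\dd x=-M(u)$. So the energy \eqref{G} of the displacement $Ax+u$ in $\Omega$, boundary cracks included, exceeds that of $Ax$ by
\[
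\mathcal P(u):=\W(u)-S:M(u)+\ho(J_u)\,.
\]
This expression makes sense for every $u\in X(\R^2)$. Let
\[
\ell:=\frac{2Y}{\pi\sigma_1^2}
\]
be Griffith's critical length. We call \emph{nucleation path} a family $(u_t)_{t\in[0,1]}$ in $X(\R^2)$ such that $u_0=0$, $\mathcal P(u_1)<0$, and $t\mapsto S:M(u_t)$ is continuous. The continuity holds, for instance, when the $u_t$ vanish outside $\Omega$ and depend continuously on $t$ in the $BD$ norm. The cracks themselves need not be increasing or continuous in $t$.

\begin{theorem}\label{teo:nucl}
If $u\in X(\R^2)$ and $\mathcal P(u)<0$, then $\ho(J_u)>2\ell$, and this constant is sharp. Moreover
\[
\min_{\text{nucleation paths}}\ \sup_t\,\mathcal P(u_t)=\frac\ell2=\frac Y{\pi\sigma_1^2}\,.
\]
Every optimal path passes through Griffith's crack of length $\ell$, orthogonal to a direction of maximal tension.
\end{theorem}

\begin{proof}
By Theorem~\ref{teo:main}, $\mathcal P(u)\ge L-L^2/(2\ell)$, with equality for the optimal straight cracks. This proves the first assertion. These cracks, with $L$ growing from $0$ to $3\ell$, form a nucleation path on which the maximum of $\mathcal P$ is $\ell/2$.

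Let $P:=S:M(u)$. If $P\ne0$, then $L>0$, and \eqref{eq:hom} gives
\[
\mathcal P(u)\ge\frac{\ell P^2}{2L^2}+L-P\ge\frac32(\ell P^2)^{1/3}-P\,.
\]
Hence $\mathcal P(u)<0$ implies $P>\ell$, and every nucleation path contains some $u$ with $P=\ell$. For this displacement $\mathcal P(u)\ge\ell/2$. Equality requires $L=\ell$ and $\W(u)=\ell/2$, and then $u$ gives equality in \eqref{eq:main}.
\end{proof}

The lower bounds in Theorem~\ref{teo:nucl} hold in every bounded $\Omega$. For these uniform loads they give an explicit form of the brutal initiation found in \cite{CGP}, with no bound on the number of components. They also show that the saddle point used in \cite{BS} realises the lowest barrier.

We turn to hydraulic fracture in an infinite impermeable medium, driven by an inviscid fluid, in the variational formulation of \cite{BCY}. Let $0<V_1<V_2<\dots$ be the injected volumes, and let $K_0:=\emptyset$. At step $i$ one chooses a solution $u_i$ of
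\begin{equation}\label{eq:incr}
\min\big\{\W(u)+\ho(J_u\cup K_{i-1})\colon u\in X(\R^2)\,,\ V(u)=V_i\big\}\,,
\end{equation}
and one sets $K_i:=K_{i-1}\cup J_{u_i}$.

\begin{theorem}\label{teo:hyd}
Problem \eqref{eq:incr} has a solution at every step. For every choice of the solutions, the $K_i$ are, up to $\ho$-negligible sets, nested segments of length
\[
L_i=\Big(\frac{2YV_i^2}\pi\Big)^{1/3}\,,
\]
and $u_i$ is Griffith's crack on $K_i$ under the pressure $\big(2Y/(\pi L_i)\big)^{1/2}$.
\end{theorem}

\begin{proof}
By \eqref{eq:vol}, every competitor satisfies
\[
\W(u)+\ho(J_u\cup K_{i-1})\ge\frac{YV_i^2}{\pi L^2}+L\ge\frac32L_i\,.
\]
Equality holds throughout if and only if $L=L_i$, $\W(u)=L_i/2$, and $K_{i-1}\subset J_u$ up to a negligible set. The first two conditions say that $u$ gives equality in \eqref{eq:main} with $L=L_i$ and $S=pI$, where $p=L_i/V_i=(2Y/(\pi L_i))^{1/2}$. By Theorem~\ref{teo:main}, this means that $u$ is Griffith's crack of length $L_i$ under the pressure $p$. By induction $K_{i-1}$ is empty or is a segment of length $L_{i-1}<L_i$, so the third condition can be met as well.
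\end{proof}

Thus a single straight crack, with the classical law $L\sim V^{2/3}$, is a consequence of the minimisation and need not be assumed. Two questions remain open: whether Theorem~\ref{teo:main} extends to all $0\le\sigma_2\le\sigma_1$, and whether the penny-shaped crack is exactly optimal in $\R^3$ for $\nu_P\ge0$.

\end{document}
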